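# Sharp boundedness on $M^{p,q}$ of Schrödinger type Fourier integral operators with high growth phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, endpoints included, the weights on a Sjöstrand symbol that make a Schrödinger type Fourier integral operator bounded on $M^{p,q}$, $1\le p,q\le\infty$, when the second derivatives of the phase may grow polynomially. Guo and Zhao solved this problem for bounded second derivatives. For growing ones they characterized simultaneous boundedness on $M^p$ and $M^{p'}$, assuming an $L^2$ bound. We treat each $M^{p,q}$ separately, assume no $L^2$ bound, and require only Sjöstrand regularity of the phase. Phases without the separation property are treated as well.

## 1. Introduction

Write $e(u)=e^{2\pi iu}$. We study the Fourier integral operators (FIOs)
$$T_{\sigma,\Phi}f(x)=\int_{\mathbb R^d}\sigma(x,\xi)e(\Phi(x,\xi))\hat f(\xi)\,d\xi,\qquad f\in\mathcal S(\mathbb R^d).$$
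The symbol lies in $M^{\infty,1}_{v_{s_1,s_2}\otimes1}$, that is, $\|\sigma\|:=\|\langle x\rangle^{s_1}\langle\xi\rangle^{s_2}\sigma\|_{M^{\infty,1}}<\infty$. The phase is real and $C^2$, and two conditions on it will be used.

- **$(\alpha,t_1,t_2)$-growth**, where $\alpha\in[-\infty,1]$ and $t_1,t_2\ge0$. The entries of $\partial_x\partial_\xi\Phi$, $\langle x\rangle^{-t_1}\partial_x^2\Phi$ and $\langle\xi\rangle^{-t_2}\partial_\xi^2\Phi$ belong to $M^{\infty,1}(\mathbb R^{2d})$. If $\alpha>-\infty$, we also require $|\nabla_x\Phi(x,\xi)-\nabla_x\Phi(0,\xi)|\lesssim\langle x\rangle^{1-\alpha}$.
- **Uniform separation.** There are $r_0,\delta>0$ such that every map $\nabla_\xi\Phi(\cdot,\xi)$ and every map $\nabla_x\Phi(x,\cdot)$ sends points at distance at least $r_0$ to points at distance at least $\delta$.

These conditions are due to Guo and Zhao [9], who use the smaller space $W^{\infty,\infty}_{1\otimes v_{d+\epsilon,d+\epsilon}}$ in place of $M^{\infty,1}$.

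Building on [5, 6], Guo and Zhao found the sharp exponents on $M^{p,q}$ for $t_1=t_2=0$, with and without separation [9, Theorems 1.1 and 1.2]. For high growth ($\alpha=-\infty$, $t_1+t_2>0$) they assumed an $L^2$ estimate and showed that boundedness on both $M^p$ and $M^{p'}$ is equivalent to $s_i\ge dt_i|1/p-1/2|$ [9, Theorem 1.3]. They left the case $p\ne q$ open. Fourier multipliers of high growth are treated in [10, 12]. For nondegenerate phases whose full Hessian is of Sjöstrand class, see [4, 13, 18].

Our aim is a single characterization covering all these situations. We assume
$$t_1\le2(1-\alpha).\tag{1.1}$$
This includes the low, mild, critical and high growth cases of [9]. Put $a=1/p$, $b=1/q$ and
$$\beta=(1-\alpha)\wedge(1+t_1),\qquad t=t_1\wedge\beta,\qquad s=s_2-dt_2(\tfrac12-a)_+ .$$
Then $t\le\beta\le t+1$ and $t_1\le2t$. For $\tau\ge0$ let $m=(t_2\tau)\wedge1$ and define $E(\tau)$ by the following table. It will measure the loss in the region $|\xi|\sim|x|^\tau$.

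| Region | Range | $E(\tau)$ |
|---|---|---|
| I | $q\le p\le2$ | $(a-\frac12)(t+m)+(b-a)\beta$ |
| II | $q\le2\le p$ | $(b-\frac12)\beta+(\frac12-a)(\beta\wedge(1-m))$ |
| III | $2\le q\le p$ | $(\frac12-b)(t\wedge\tau)+(b-a)(\beta\wedge(1-m))$ |
| IV | $2\le p\le q$ | $(\frac12-a)(t\wedge\tau)+(a-b)(\beta\wedge\tau)$ |
| V | $p\le2\le q$ | $(\frac12-b)(\beta\wedge\tau)+(a-\frac12)\min(m+(\beta\wedge\tau),1)$ |
| VI | $p\le q\le2$ | $(b-\frac12)(t+m)+(a-b)\min(m+(\beta\wedge\tau),1)$ |

The endpoints are described by the sets
$$Z=\{\tau\ge0:\ s_1+s\tau=dE(\tau)\},\qquad 
\Sigma=\begin{cases}\{\tau>t:\ 1-t_2\tau<\beta\wedge\tau\}&\text{if }t>0\text{ and }q<2,\\(0,\infty)&\text{otherwise.}\end{cases}$$

**Theorem 1.1 (FIO on $M^{p,q}$).** Let $1\le p,q\le\infty$ and $s_1,s_2\in\mathbb R$, and assume (1.1). Then (1) and (2) are equivalent.

1. $T_{\sigma,\Phi}$ is bounded on $M^{p,q}$ for every $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$ and every $\Phi$ with $(\alpha,t_1,t_2)$-growth and uniform separation.
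2. $s_1+s\tau\ge dE(\tau)$ for all $\tau\ge0$, and none of the following occurs:
   - (X1) $q<p$, $\beta>0$ and $0\in Z$;
   - (X2) $q<p$ and $Z\cap\{\tau:0<1-t_2\tau<\beta\}$ is infinite;
   - (X3) $p<q$, $\beta>0$, and $Z\cap\Sigma$ is infinite or meets $(0,\beta]$;
   - (X4) $t>0$, $Z\supset[0,\epsilon]$ for some $\epsilon>0$, and either $p<q<2$ or $p=q>2$;
   - (X5) $t_2>0$, $p<2$ and $Z$ is unbounded.

In that case $\|T_{\sigma,\Phi}\|_{\mathcal L(M^{p,q})}\le C_\Phi\|\sigma\|$.

Remarks on Theorem 1.1:

1. The function $E$ is piecewise affine and eventually constant. Its breakpoints lie among $t,\ \beta,\ \frac1{1+t_2},\ \frac{1-\beta}{t_2},\ \frac1{t_2}$. Thus (2) is a finite check, and it forces $s\ge0$.
2. Our counterexamples belong to the phase class of [9], so the theorem holds for that class too. For $t_1=t_2=0$, condition (2) is that of [9, Theorem 1.1].
3. The case $p=q=2$ shows that the $L^2$ hypothesis of [9, Theorem 1.3] always holds.
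4. The range is new even for $p=q$. Let $\alpha=-\infty$, $t_2>0$, $p<2$ and $\varkappa=d(1/p-1/2)$. Boundedness on $M^p$ holds exactly when
$$s_1\ge\varkappa t_1,\quad s_2\ge0,\quad s_1+s_2/t_2\ge\varkappa(t_1+1),\quad(s_1,s_2)\ne(\varkappa(t_1+1),0).$$
So decay in $x$ can replace decay in $\xi$.

Our second result drops the separation condition. It extends [9, Theorem 1.2] to high growth.

**Theorem 1.2 (non-separated phase).** Let the parameters be as in Theorem 1.1. Then (1) and (2) are equivalent.

1. $T_{\sigma,\Phi}$ is bounded on $M^{p,q}$ for every $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$ and every $\Phi$ with $(\alpha,t_1,t_2)$-growth.
2. $s_1\ge d(a+E(0))$ and $s\ge d(1-b)$, each inequality being strict unless its right side is zero.

Section 2 reduces the problem to an inequality for band matrices. Sections 3 and 4 prove the two theorems. Section 5 shows that, for $d\ge3$, the equivalence in Theorem 1.1 fails whenever (1.1) fails. We do not determine the sharp exponents in that remaining range.

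**Notations.** We write $A\sim B$ for $A\lesssim B\lesssim A$, $[R]=\{0,\dots,R-1\}^d$ and $\mathbf 1=(1,\dots,1)$. The exponent $\mathscr L$ may be taken arbitrarily large.

## 2. Preliminaries

### 2.1. Modulation spaces and dominated families

The norm of $M^{p,q}$ is $\big\|\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}$, where $V_g$ is the short-time Fourier transform. For sequences on $\mathbb Z^d\times\mathbb Z^d$, put $\|c\|_{p,q}=\big\|\|c(k,l)\|_{\ell^p_k}\big\|_{\ell^q_l}$. The notation $\ell^p_k\ell^q_l$ means that the $\ell^q_l$ norm is taken first.

We use two facts from [8, Theorems 12.2.3, 12.2.4, 14.5.3]. For Schwartz windows and product lattices, Gabor analysis $M^{p,q}\to\ell^{p,q}$ and Gabor synthesis $\ell^{p,q}\to M^{p,q}$ are bounded. Also, $C^{n+1}_b(\mathbb R^n)\subset M^{\infty,1}$.

Call a countable family $(F_i)$ of functions on $Q_0=[-1,1]^n$ *dominated*, with norm at most $C$, if
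$$F_i(z)=\int\varepsilon_i(\zeta)e(z\cdot\zeta)\,d\mathfrak m(\zeta),\qquad|\varepsilon_i|\le1,$$
for a single positive measure $\mathfrak m$ of mass at most $C$. Such superpositions go back to Sjöstrand [16]. The following properties are immediate from Fourier inversion and convolution of measures.

- Dominated families form a Banach algebra. It is stable under restriction to coordinate subspaces and under averages such as $\int_0^1F_i(vx,\xi)\,dv$.
- Families bounded in $C^\infty(Q_0)$ are dominated. So are the translates of any $F\in M^{\infty,1}$: take $d\mathfrak m=\sup_z|V_gF(z,\zeta)|\,d\zeta$ with $g=1$ on $Q_0$.
- If $(F_i)$ is dominated and $\chi\in C_c^\infty(Q_0)$, then $\sup_i|\widehat{\chi F_i}|\in L^1$.
- Termwise multiplication by a dominated family preserves Bessel inequalities in $L^2$, by Minkowski's inequality.

### 2.2. Analysis of the phase

Here and in Subsection 2.3, $\Phi$ satisfies the growth and separation conditions.

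**Lemma 2.1.** We have $\langle\nabla_x\Phi(x,\xi)-\nabla_x\Phi(x,\xi')\rangle\sim\langle\xi-\xi'\rangle$ uniformly, and likewise with the roles of $x$ and $\xi$ exchanged.

*Proof.* The upper bound holds because $M^{\infty,1}\subset L^\infty$. Let $F=\nabla_x\Phi(x,\cdot)$. On $|z|=r_0$ the homotopy
$$F(\xi+(1-v/2)z)-F(\xi-vz/2),\qquad 0\le v\le1,$$
has modulus at least $\delta$, and it ends at an odd map. By Borsuk's theorem [7, Theorem 4.1] its degree is odd. Hence $F(B(\xi,r_0))\supset B(F(\xi),\delta)$.

Iteration gives $F(B(\xi,nr_0))\supset B(F(\xi),n\delta)$. So if $|F(\xi')-F(\xi)|<n\delta$, some $\xi''\in B(\xi,nr_0)$ satisfies $F(\xi'')=F(\xi')$. Separation then gives $|\xi-\xi'|<(n+1)r_0$. ∎

Integrating the mixed Hessian along the segment from $l'$ to $l$, we obtain $H_0\in L^1(\mathbb R^d)$ such that, for all $x_0,l,l'$ and $x\in Q_0$,
$$\nabla_x\Phi(x_0+x,l)-\nabla_x\Phi(x_0+x,l')=\int e(x\cdot\zeta)g(\zeta)\,d\zeta,\qquad|g|\le|l-l'|H_0,\tag{2.1}$$
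with $g$ depending on $x_0,l,l'$. Put
$$\theta_{x_0,l}(x)=\Phi(x_0+x,l)-\Phi(x_0,l)-x\cdot\nabla_x\Phi(x_0,l).$$
Fix a real even $\chi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$.

The next lemma replaces the $L^2$ hypothesis of [9]. For smoother nondegenerate phases, $L^2$ bounds involving only the mixed Hessian are classical [1, 15].

**Lemma 2.2.** Uniformly in $k\in\mathbb Z^d$,
$$\int_{k+Q_0}\Big|\sum_{l\in\mathbb Z^d}c_l\,e(\Phi(x,l))\Big|^2dx\lesssim\|c\|_2^2 .$$

*Proof.* It suffices to treat a finite set of indices $l$ and the balls $B(x_0,r)$, for one small $r$. Let $\lambda_l=\nabla_x\Phi(x_0,l)$. Let $\psi_l$ be the $\mathbb Z^d$-periodization of $\chi_0(x/r)(\theta_{x_0,l}-\theta_{x_0,0})(x)$, minus its mean. For $|x|<r$, the function $e(\Phi(x_0+x,l))$ equals $e(\lambda_l\cdot x+\psi_l(x))$ up to unimodular factors depending only on $x$ or only on $l$.

By (2.1), $\nabla(\psi_l-\psi_{l'})$ is a superposition of the functions $\chi_1(x/r)(e(vx\cdot\zeta)-1)$, where $0\le v\le1$ and $\chi_1\in\{\chi_0,x_i\partial_j\chi_0\}$. Their Fourier coefficients have $\ell^1$ norm $O(1\wedge r|\zeta|)$. Therefore
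$$|n|\,|\hat\psi_l(n)-\hat\psi_{l'}(n)|\le|l-l'|H(n),\qquad\epsilon:=\sum_nH(n)\lesssim\int(1\wedge r|\zeta|)H_0(\zeta)\,d\zeta.\tag{2.2}$$
In particular $\epsilon\to0$ as $r\to0$, uniformly in $x_0$.

We now add $\psi_l$ to the linear phase one dyadic piece at a time. Let $\Delta_j$ project onto the frequencies $2^j\le|n|<2^{j+1}$, and let $\epsilon_j$ be the sum of $H(n)$ over them. For $v\in[j,j+1]$, $j\ge0$, set
$$\phi_l=\lambda_l\cdot x+\sum_{i<j}\Delta_i\psi_l+(v-j)\Delta_j\psi_l,\qquad\mathbf G_{l,l'}(v)=\int e(\phi_l-\phi_{l'})\varrho\,dx,\qquad\varrho=\langle x\rangle^{-d-1}.$$
Lemma 2.1 and the decay of $\hat\varrho$ give $\|\mathbf G(0)\|\lesssim1$. We claim that
$$\|\mathbf G'(v)\|\lesssim\epsilon_j\|\mathbf G(v)\|,\qquad j<v<j+1.\tag{2.3}$$
Gronwall's inequality then bounds the Gram matrices $\mathbf G(v)$ uniformly, and $v\to\infty$ proves the lemma.

To prove (2.3), split the indices into cubes $J$ of side $2^j$ and pick $l_J\in J$. Fix $J,J'$ and put $D=2^j+|l_J-l_{J'}|$. Let $\mathcal V$ be the Banach algebra of sums $\sum_if_i(x)g_i(l)g_i'(l')$ on $\mathbb R^d\times J\times J'$, normed by $\inf\sum\|f_i\|_\infty\|g_i\|_\infty\|g_i'\|_\infty$. By Cauchy–Schwarz,
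$$\Big\|\Big(\int F\,e(\phi_l-\phi_{l'})\varrho\,dx\Big)_{J\times J'}\Big\|\le\|F\|_{\mathcal V}\|\mathbf G(v)\|.\tag{2.4}$$
The $J\times J'$ block of $\mathbf G'$ has this form with $F=2\pi i\Delta_j(\psi_l-\psi_{l'})$. Subtracting $\psi_{l_J}$ from both terms and using (2.2), we get
$$\|\partial^\gamma\Delta_i(\psi_l-\psi_{l'})\|_{\mathcal V}\lesssim\epsilon_iD\,2^{i(|\gamma|-1)}.$$

Suppose that $D\ge C_12^j$ with $C_1$ large. The vector $y=(\lambda_{l_J}-\lambda_{l_{J'}})/|\lambda_{l_J}-\lambda_{l_{J'}}|^2$ has length $\sim1/D$. Moreover $y\cdot\nabla(\phi_l-\phi_{l'})=1+h$, where
$$\|h\|_{\mathcal V}\le C(2^j/D+\epsilon)\le\tfrac12,\qquad\|\partial^\gamma h\|_{\mathcal V}\lesssim2^{j|\gamma|}.$$
The Neumann series gives $\|\partial^\gamma(1+h)^{-1}\|_{\mathcal V}\lesssim2^{j|\gamma|}$. Integrate by parts $d+2$ times with $(2\pi i(1+h))^{-1}y\cdot\nabla$, using $|\partial^\gamma\varrho|\lesssim\varrho$. This replaces $F$ by an amplitude of norm $O(\epsilon_j(D/2^j)^{-d-1})$. If $D<C_12^j$, then $F$ itself obeys this bound. Now (2.4) and Schur's test over $J,J'$ give (2.3). ∎

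### 2.3. Reduction to band operators

For powers of two $N,K\ge1$, let $V,B,W$ be the largest powers of two not exceeding $N^t,N^\beta,K^{t_2}$ respectively. Then $V\le B\le NV$. The *block* $(N,K)$ is the set of $(k,l)$ with $N\le\langle k\rangle<2N$ and $K\le\langle l\rangle<2K$. On it we also write $V_k,B_k,W_l$. Define
$$w(k,l)=\langle k\rangle^{-s_1}\langle l\rangle^{-s},\qquad\|c\|_*=\Big\|\,\big\|\,\|c(\cdot,l)\|_{\ell^2(Q)}\big\|_{\ell^p_Q}\Big\|_{\ell^q_l},$$
where $Q$ runs over the dyadic cubes of side $W_l$.

Let $X=2\nabla_x\Phi$. A *band operator of width $\Lambda\ge1$* is a map $Ac(k,\omega)=\sum_lA^k_{\omega,l}c(k,l)$ such that
$$\|A^k\|_{\ell^2\to\ell^2}\le1,\qquad A^k_{\omega,l}=0\ \text{ unless }\ |\omega-X(k,l)|\le\Lambda V_k .$$

**Proposition 2.3.** Suppose that
$$\|A(wc)\|_{p,q}\lesssim\Lambda^C\|c\|_*\tag{2.5}$$
for all band operators $A$ and all finitely supported $c$. Then $\|T_{\sigma,\Phi}\|_{\mathcal L(M^{p,q})}\lesssim\|\sigma\|$.

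*Proof.* Take real $\eta,\chi\in C_c^\infty((-1,1)^d)$ with $\sum_k\eta(\cdot-k)=1$ and $\chi=1$ on $\operatorname{supp}\eta$.

**Step 1: smoothing the phase.** We truncate at a scale-dependent frequency, as is done for rough coefficients in [17]. By Taylor's formula, the derivatives of order at most two of $\langle k\rangle^{-t_1}\theta_{k,l}$ are dominated. By (2.1), so are those of order at most one of $(\theta_{k,l}-\theta_{k,l'})/|l-l'|$. Thus, for some $H\in L^1$,
$$|\widehat{\chi\theta_{k,l}}(\zeta)|\le\langle k\rangle^{t_1}\langle\zeta\rangle^{-2}H(\zeta),\qquad|(\widehat{\chi\theta_{k,l}}-\widehat{\chi\theta_{k,l'}})(\zeta)|\le|l-l'|\langle\zeta\rangle^{-1}H(\zeta).\tag{2.6}$$
The growth condition also gives $|\nabla(\chi\theta_{k,l})|\lesssim\langle k\rangle^{t_1\wedge\beta}\sim V_k$. Put
$$\theta^\flat_{k,l}=\chi_0(D_x/V_k)(\chi\theta_{k,l}),\qquad\theta^\sharp_{k,l}=\chi\theta_{k,l}-\theta^\flat_{k,l},\qquad u_{k,l}=\eta\,e\big(x\cdot\nabla_x\Phi(k,l)+\theta^\flat_{k,l}\big).$$
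Since $\langle k\rangle^{t_1}\lesssim V_k^2$, the family $\theta^\sharp_{k,l}$ is dominated, and so are $e(\pm\theta^\sharp_{k,l})$. By Lemma 2.2, for each $k$ the exponentials defining $u_{k,l}$ form a Bessel system on $\operatorname{supp}\eta$, with a uniform bound.

Let $J$ be a dyadic cube of side $V_k$ and $l_J\in J$. Then
$$\Big\|\partial^\gamma\Big(e(-x\cdot\nabla_x\Phi(k,l_J))\sum_{l\in J}c_lu_{k,l}\Big)\Big\|_2\lesssim V_k^{|\gamma|}\|c\|_2.\tag{2.7}$$
Indeed, write the phase of the $l$-th term as $\theta^\flat_{k,l_J}$ plus a remainder. The derivatives of order $n\ge1$ of the first part are independent of $l$, and are $O(V_k^n)$ by Bernstein's inequality. Those of the remainder are dominated with norm $O(V_k^n)$, by (2.6).

Consider the matrix $\hat u_{k,l}(\omega/2)$, $\omega,l\in\mathbb Z^d$. Its $n$-th piece keeps, in the columns $l\in J$, the rows with $2^n\le\langle(\omega-X(k,l_J))/V_k\rangle<2^{n+1}$. By Lemma 2.1, each row is kept for $O(2^{nd})$ cubes $J$. By (2.7) and Parseval's identity, the $n$-th piece is $O(2^{-n\mathscr L})$ times a band operator of width $O(2^n)$. Expanding $u_{k,l}$ in a Fourier series of period $2$ and using Gabor synthesis and (2.5), we obtain
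$$\Big\|\sum_{k,l}w(k,l)c(k,l)u_{k,l}(\cdot-k)\Big\|_{M^{p,q}}\lesssim\|c\|_*.\tag{2.8}$$

**Step 2: the coefficients.** Exchange the variables, and use $W_l$ instead of $V_k$, to construct functions $v_{k,l}(\xi)$ and a dominated family $\tilde\theta^\sharp_{k,l}(\xi)$. Put
$$c_f(k,l)=\int v_{k,l}(\xi)\hat f(l+\xi)\,d\xi=2^{-d}\sum_y\hat v_{k,l}(y/2)f_{y,l},\qquad f_{y,l}=\int\chi(\xi)e(y\cdot\xi/2)\hat f(l+\xi)\,d\xi .$$
The $f_{y,l}$ are Gabor coefficients of $f$. Let $Q$ be a dyadic cube of side $W_l$ and $k_Q\in Q$. The analogue of (2.7) gives, by duality,
$$\|c_f(\cdot,l)\|_{\ell^2(Q)}\lesssim\sum_{n\ge0}2^{-n\mathscr L}\|f_{\cdot,l}\|_{\ell^2(B(2\nabla_\xi\Phi(k_Q,l),\,2^nW_l))}.$$
For fixed $n$ and $l$, these balls overlap $O(2^{nd})$ times. Hölder's inequality yields
$$\|\langle l\rangle^{s-s_2}c_f\|_*\lesssim\|f\|_{M^{p,q}}.\tag{2.9}$$

**Step 3: the symbol.** The functions
$$\Phi(k+x,l+\xi)-\Phi(k+x,l)-\Phi(k,l+\xi)+\Phi(k,l)=\int_0^1\!\!\int_0^1x\cdot\partial_x\partial_\xi\Phi(k+vx,l+v'\xi)\xi\,dv\,dv'$$
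are dominated. Combining them with $\theta^\sharp$, $\tilde\theta^\sharp$ and $\sigma$, we get
$$\eta(x)\eta(\xi)(\sigma e(\Phi))(k+x,l+\xi)=\langle k\rangle^{-s_1}\langle l\rangle^{-s_2}F_{k,l}(x,\xi)u_{k,l}(x)v_{k,l}(\xi),$$
where $(F_{k,l})$ is dominated with norm $O(\|\sigma\|)$. Hence $T_{\sigma,\Phi}$ is a superposition, of total mass $O(\|\sigma\|)$, of the operators
$$f\mapsto\sum_{k,l}\varepsilon_{k,l}\langle k\rangle^{-s_1}\langle l\rangle^{-s_2}c_f(k,l)u_{k,l}(\cdot-k),\qquad|\varepsilon_{k,l}|\le1,\tag{2.10}$$
each preceded by a translation and followed by a modulation. Estimates (2.8) and (2.9) bound all finite partial sums in $(k,l)$. The partial sums of $T_{\sigma,\Phi}f$ converge in $\mathcal S'$, so Fatou's lemma finishes the proof. ∎

## 3. Boundedness on $M^{p,q}$ for separated phases

### 3.1. Estimates for band operators

Let $A$ be a band operator. Its width $\Lambda$ enters below only through diameters, cardinalities and overlaps of supports, and through $O(\log\Lambda)$ exceptional blocks. All constants are therefore $O(\Lambda^C)$, and we suppress this factor.

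If $A^k_{\omega,l}\ne0$ and $A^{k'}_{\omega',l'}\ne0$, then Lemma 2.1 and the growth condition give
$$R+|\omega-\omega'|\sim R+|l-l'|,\tag{3.1}$$
with $R=\max(B_k,B_{k'})$ in general and with $R=V_k$ if $k=k'$. Splitting $l$ into cubes of side $V_k$ and using Hölder's inequality, we obtain
$$\|A^k\|_{\ell^\rho\to\ell^\rho}\lesssim V_k^{d|1/\rho-1/2|}.\tag{3.2}$$

For a block $(N,K)$ put
$$M=W\wedge N,\qquad U=V\wedge K,\qquad L=B\wedge K.$$
Let $r$ be the median of $p,q,2$. The same argument shows that, on the block, $\|A^k\|_{\ell^r\to\ell^r}\lesssim\mathfrak a$, where $\mathfrak a=V^{d(1/r-1/2)}$ if $r\le2$ and $\mathfrak a=U^{d(1/2-1/r)}$ if $r\ge2$. Hölder's inequality also gives
$$\|W_l^{-d(1/\rho-1/2)_+}c\|_{\rho,q}\le\|c\|_*\qquad(\rho\ge p).\tag{3.3}$$
For $c$ supported in the block and any $\rho\ge1$, it gives
$$\|c\|_{\rho,q}\lesssim M^{d(1/\rho-1/2)_+}(N/M)^{d(1/\rho-a)_+}\|c\|_*.\tag{3.4}$$

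**Lemma 3.1.** If $c$ is supported in the block $(N,K)$, then $\|Ac\|_{p,q}\lesssim\mathcal C(N,K)\|c\|_*$, where
$$\mathcal C(N,K)=\mathfrak a\,M^{d(1/r-1/2)_+}\begin{cases}B^{d(b-1/r)}\big(B\wedge\frac NM\big)^{d(1/r-a)},&q\le p,\\L^{d(1/r-b)}(ML\wedge N)^{d(a-1/r)},&p\le q.\end{cases}$$
In particular, $\mathcal C(N,K)\sim N^{dE(\tau)}$ when $K\sim N^\tau$.

*Proof.* Split $l$ into cubes of side $B$. By (3.1), the $\omega$-supports of their images have bounded overlap, so it suffices to treat one cube. Then $l$ takes $O(L^d)$ values and $\omega$ takes $O(B^d)$ values.

If $q\le p$, the Hölder and Minkowski inequalities give
$$\|Ac\|_{p,q}\lesssim B^{d(b-1/r)}\|Ac\|_{r,r}\lesssim\mathfrak aB^{d(b-1/r)}\|c\|_{r,q},$$
$$\|Ac\|_{p,q}\lesssim B^{d(b-a)}\|Ac\|_{\ell^p_k\ell^r_\omega}\lesssim\mathfrak aB^{d(b-a)}\|c\|_{p,q}.$$
If $p\le q$, they give
$$\|Ac\|_{p,q}\lesssim N^{d(a-1/r)}\|Ac\|_{r,r}\lesssim\mathfrak aN^{d(a-1/r)}L^{d(1/r-b)}\|c\|_{r,q},$$
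$$\|Ac\|_{p,q}\le\|Ac\|_{\ell^p_k\ell^r_\omega}\lesssim\mathfrak a\|c\|_{p,p}\lesssim\mathfrak aL^{d(a-b)}\|c\|_{p,q}.$$
Apply (3.4) and take the better bound. Note that $(a-\frac12)_+-(\frac1r-\frac12)_+$ equals $0$ in the first case and $a-\frac1r$ in the second. ∎

The next two lemmas sum infinitely many blocks without loss.

**Lemma 3.2.** Let $t>0$ and $1\le\rho_0<q<\rho_1$. If $\|g_N\|_{p,\rho}\le V^{d(1/\rho-b)}\gamma_N$ for $\rho=\rho_0,\rho_1$ and all dyadic $N$, then $\|\sum_Ng_N\|_{p,q}\lesssim\|\gamma\|_{\ell^q}$.

*Proof.* The numbers $V$ grow geometrically. Apply the discrete $J$-method for $\ell^q=(\ell^{\rho_0},\ell^{\rho_1})_{\vartheta,q}$ [3, Chapters 3 and 5] to the functions $\omega\mapsto\|g_N(\cdot,\omega)\|_p$, with parameters $V^{d(1/\rho_0-1/\rho_1)}$. ∎

**Lemma 3.3.** Suppose that $p=q$, or that $t>0$ and $q$ lies strictly between $p$ and $2$. Then
$$\|Ac\|_{p,q}\lesssim\big\|V_k^{d|b-1/2|}B_k^{d|a-b|}c\big\|_{p,q}.$$

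The proof uses a tangential maximal function of the kind introduced by Nagel and Stein [11]. Bennett [2] used such functions to control oscillatory multipliers.

*Proof.* The case $p=q$ is (3.2). Otherwise we use only (3.1) and the $\ell^2$ bound. Both pass to the adjoint, so we may assume $p<q<2$.

Put $\rho=(q/p)'$ and $\rho_0=(2/p)'<\rho$, and let $h\ge0$ with $\|h\|_\rho=1$. For each nonzero column $(k,l)$ choose $\omega_{k,l}$ in its support. Let $\Omega_{k,l}$ be the cube of side $CV_k$ centered there, with $C$ large. Let $h_{k,l}$ be the $\rho_0$-th root of the mean of $h^{\rho_0}$ over $\Omega_{k,l}$. Splitting $l$ into cubes of side $V_k$ and using Hölder's inequality and $\ell^p\subset\ell^2$, we get
$$\sum_{k,\omega}|Ac(k,\omega)|^ph(\omega)\lesssim\sum_{k,l}|c(k,l)|^pV_k^{d/\rho_0}h_{k,l}\le\sum_{k,l}\big|V_k^{d(b-1/2)}B_k^{d(a-b)}c(k,l)\big|^ph^*(l),$$
where $h^*(l)=\sup_k(V_k/B_k)^{d/\rho}h_{k,l}$. It remains to show that $\|h^*\|_\rho\lesssim1$.

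We claim that every finite $O\subset\mathbb Z^d$ satisfies
$$\sum_l\sup\{(V_k/B_k)^d:\Omega_{k,l}\subset O\}\lesssim|O|.\tag{3.5}$$
If $\Omega_{k,l}\subset O$, then $\omega_{k,l}$ lies in a maximal dyadic cube $Q\subset O$ of side $R\ge V_k$. Fix $Q$. By (3.1), the corresponding indices $l$ with $B_k\le R$ form a set of diameter $O(R)$, so they contribute $O(R^d)$. For each dyadic $N$ with $V\le R<B$, the indices form a set of diameter $O(B)$ and contribute $O(V^d)$. Since $t>0$, these contributions also sum to $O(R^d)$. Summing over $Q$ proves (3.5).

Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator. If $h_{k,l}>\lambda$, then $\Omega_{k,l}\subset O_\lambda=\{\mathcal M(h^{\rho_0})>\lambda^{\rho_0}\}$. Hence
$$\|h^*\|_\rho^\rho\lesssim\int_0^\infty\lambda^{\rho-1}|O_\lambda|\,d\lambda\sim\|\mathcal M(h^{\rho_0})\|_{\rho/\rho_0}^{\rho/\rho_0}\lesssim1.\qquad∎$$

### 3.2. Proof of Theorem 1.1: sufficiency

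Assume (2). We prove (2.5).

If $\beta=0$, then $A$ is bounded on $\ell^{p,q}$ by (3.1), and (2) does not depend on $q$. The remaining estimate $\|wc\|_{p,q}\lesssim\|c\|_*$ follows, for each fixed $l$, from the case $q=p$, $\Phi=x\cdot\xi$, $A=\mathrm{Id}$. So we assume that $\beta>0$ or $p=q$.

Write $N=2^i$ and $K=2^j$. By Lemma 3.1, the map $c\mapsto A(wc)$ has norm $O(2^{-D(i,j)})$ on this block, where
$$D(i,j)=s_1i+sj-d\,iE(j/i)\ge0,\qquad D(0,j)=sj .$$
Cut the quadrant into finitely many sectors, along the breakpoints listed after Theorem 1.1 and along one very small slope. On each sector $D$ is linear. We may assume that $c$ is supported in the blocks of one sector. If $D$ vanishes there only at the origin, we sum a geometric series. Four cases remain.

We shall use the following observation. If $K\ge CB$, the image of the block lies in $|\omega|\sim K$. So images of such blocks with distinct $K$ add in $\ell^q$, as do the inputs.

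**Case 1: $D$ vanishes only on $i=0$.** Here $D\gtrsim i$. For fixed $i$, the observation applies to all but $O(1+i)$ blocks. We then sum in $i$.

**Case 2: $D$ vanishes only on $j=0$.** Here $D\gtrsim j$, and $p\le q$ because (X1) fails. In this narrow sector $WK\lesssim N$, and $L\sim K$ if $p<q$. For fixed $K$ we treat all $N$ at once:
$$\|A(wc)\|_{p,q}\le\|A(wc)\|_{\ell^p_k\ell^r_\omega}\lesssim\sup_N(w\mathfrak a)\,K^{d(a-b)}W^{d(a-1/2)_+}\|c\|_*\lesssim\sup_i2^{-D(i,j)}\|c\|_* .$$
This is summable in $j$.

**Case 3: $D$ vanishes only on $j=\tau i$, with $0<\tau<\infty$.** Group the blocks into chains $j=\lfloor\tau i\rfloor+n$, $n\in\mathbb Z$. On a chain $D\gtrsim|n|$, and each $K$ occurs boundedly often. So it suffices to bound the sum over a chain by the $\ell^q$ sum of the block bounds, with a loss $O(2^{\epsilon|n|})$ for arbitrarily small $\epsilon$.

If $q\le p$, this holds because the images have disjoint $k$-supports. If $\tau>\beta$, the observation applies to all but $O(1+|n|)$ blocks.

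Let $p<q$ and $\tau\le\beta$. Since (X3) fails, we have $t>0$ and $q<2$, and either $1-t_2\tau\ge\tau$ or $\tau\le t$. For $\rho\in[p,2]$ and $c$ supported in $\langle k\rangle\sim N$, $|l|\lesssim K$, we have
$$\|Ac\|_{p,\rho}\le\|Ac\|_{\ell^p_k\ell^\rho_\omega}\lesssim\begin{cases}V^{d(1/\rho-1/2)}\|c\|_{p,p},\\(V+K)^{d(1/\rho-1/2)}N^{d(a-b)}\|c\|_{q,q}.\end{cases}\tag{3.6}$$
The first bound follows from (3.2). The second uses that $Ac(k,\cdot)$ has support of diameter $O(V+K)$. Apply the first if $1-t_2\tau\ge\tau$, and the second otherwise. With (3.4), this gives on each block of the chain
$$\|Ac\|_{p,\rho}\lesssim2^{C|n|}V^{d(1/\rho-b)}\mathcal C(N,K)\|c\|_*,\qquad\rho=p,2 .$$
For $\rho=q$ the factor $2^{C|n|}$ is absent, by Lemma 3.1. By Hölder's inequality it becomes $2^{\epsilon|n|}$ for $\rho$ near $q$. Lemma 3.2 now sums the chain.

**Case 4: $D$ vanishes on the whole sector.** Then $Z$ contains the corresponding open interval $I$ of slopes, and $s_1,s$ can be read off from $E$ on $I$. Lemma 3.3 and (3.3) give (2.5) whenever that lemma applies and
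$$s_1=d\big(|b-\tfrac12|t+|a-b|\beta\big),\qquad s=dt_2(a-\tfrac12)_+ .\tag{3.7}$$
If $p=q$, the failure of (X4) and (X5) forces (3.7).

*Let $q<p$.* Since $0\notin Z$, we have $dE\ge s_1>dE(0)$ on $I$. This rules out region II, where $E\le E(0)$. In region I we would get (X1) or (X5). So we are in region III, with $q>2$ and $t>0$. As (X2) fails, either $1-t_2\tau\ge\beta$ on $I$ or $t_2\tau\ge1$ on $I$. In both cases $I\subset[0,t]$ would give $s_1\le dE(0)$. Hence $\tau>t$ on $I$.

The first alternative now gives (3.7). In the second, $s_1=d(\frac12-b)t$, $s=0$ and $N\lesssim W$. The support of each $c(\cdot,l)$ then meets boundedly many cubes $Q$, and (3.2) gives
$$\|A(wc)\|_{p,q}\le\|A(wc)\|_{q,q}\lesssim\|c\|_{q,q}\le\|c\|_{2,q}\lesssim\|c\|_* .$$

*Let $p<q$.* As (X3) fails, $t>0$ and $q<2$. Suppose first that $1-t_2\tau\ge\beta\wedge\tau$ on $I$. If $\tau<\beta$ on $I$ we get (X4), and if $\tau>\beta$ we get (3.7).

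Otherwise $\tau<t$ and $1-t_2\tau<\tau$ on $I$. Also $t_2\tau<1$ on $I$, since (X5) fails. Hence
$$s_1=d\big((b-\tfrac12)t+a-b\big),\qquad s=dt_2(b-\tfrac12),\qquad K\lesssim V.$$
Let $c_N$ be the part of $c$ with $N\le\langle k\rangle<2N$. The second bound in (3.6) gives
$$\|A(wc_N)\|_{p,\rho}\lesssim V^{d(1/\rho-b)}\|W_l^{-d(b-1/2)}c_N\|_{q,q},\qquad\rho=p,2 .$$
Lemma 3.2 and (3.3) complete the proof. ∎

### 3.3. Proof of Theorem 1.1: necessity

Assume (1).

**A test inequality.** Fix an even $\phi\in C_c^\infty(B(0,\frac14))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,\frac18)$. Fix a real $\tilde\phi\in C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. For a large constant $C_0$, stationary phase shows that
$$\kappa_R(z)=\int\phi(x)e(C_0R|x|^2-z\cdot x)\,dx$$
satisfies $|\kappa_R(z)|\gtrsim R^{-d/2}$ whenever $R\ge1$ and $|z|_\infty\le R$.

A *configuration* at scales $(N,K)$ consists of:

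- a set $\Gamma$ of lattice points $(k,l)$ with $k\in k_0+[N]$, $k_0=4N\mathbf1$, and $\langle l\rangle\sim K$;
- powers of two $R\le W$ and $S\le V$;
- integer vectors $h_k=h_0+\gamma(k-k_0)+O(V)$, where $\gamma\in\mathbb R$ and $|h_0|+|\gamma|N\lesssim B$.

Let $\mu_0$ be $h_0\cdot(x-k_0)+\frac\gamma2|x-k_0|^2$ times a cutoff at scale $N$ which is supported in $(3N,6N)^d$ and equals $1$ on $k_0+[-N/2,N]^d$. Summing over the two projections of $\Gamma$, put
$$\mu=\mu_0+\sum_k\tilde\phi(x-k)\Big((h_k-\nabla\mu_0(k))\cdot(x-k)+(C_0S-\tfrac\gamma2)|x-k|^2\Big),\qquad\nu=\sum_l\tilde\phi(\xi-l)C_0R|\xi-l|^2 .$$
Then $\nabla\mu=O(B)$, all higher derivatives of $\mu$ are $O(V)$, and all derivatives of $\nu$ are $O(W)$. For $|x|\le\frac14$ we have $\mu(k+x)=\text{const}+h_k\cdot x+C_0S|x|^2$.

Each argument below uses a sequence of finite families of configurations. We take successive families at far separated scales, except for $N=1$ or $K=1$, where the pieces coincide. Adding all the distinct pieces gives a single phase $\Phi=x\cdot\xi+\mu(x)+\nu(\xi)$. It satisfies the growth and separation conditions, also in the sense of [9]. As in [9], the closed graph theorem gives $\|T_{\sigma,\Phi}\|\le C_\Phi\|\sigma\|$.

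For a given family, sum over all its sets $\Gamma$ to form
$$\sigma=\sum\varepsilon_{k,l}\langle k\rangle^{-s_1}\langle l\rangle^{-s_2}\phi(x-k)\phi(\xi-l)e(-(x-k)\cdot(\xi-l)),\qquad|\varepsilon_{k,l}|=1 .$$
Then $\|\sigma\|\lesssim1$. Apply $T_{\sigma,\Phi}$ to the function with Fourier transform $\sum f(y,l)\tilde\phi(\xi-l)e(-y\cdot\xi)$, and integrate against $\sum g(k,\omega)\tilde\phi(x-k)e(-\omega\cdot x)$. A suitable choice of $\varepsilon_{k,l}$ gives
$$\sum_{(k,l)}\langle k\rangle^{-s_1}\langle l\rangle^{-s_2}\Big|\sum_y\kappa_R(y-k)f(y,l)\Big|\Big|\sum_\omega\kappa_S(\omega-l-h_k)g(k,\omega)\Big|\lesssim\|f\|_{p,q}\|g\|_{p',q'}.\tag{3.8}$$

We build $f(\cdot,l)$ from atoms of two kinds.

- A *point atom* has the value $R^{d/2}$ at one point, by default the lowest corner, of a cube of side $R$. Its contribution to the first inner sum has modulus $\gtrsim1$ for every $k$ in that cube.
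- A *flat atom* equals $R^{-d/2}\overline{\operatorname{sgn}\kappa_R(y-k)}$ for $y\in k+[R]$. Its contribution has modulus $\gtrsim1$ at $k$.

We build $g(k,\cdot)$ in the same way, with $S$ and $l+h_k$ in place of $R$ and $k$. The atoms will have disjoint supports and serve every point of $\Gamma$. Give them independent random signs. Since $\mathbb E|\sum\pm z_i|\ge\max|z_i|$, the product of the two inner sums has expectation $\gtrsim1$ on $\Gamma$.

**Single blocks.** In the following table $k$, $l$ and $h_k$ are measured from $k_0$, $l_0$ and $h_0$. By default $l_0=4K\mathbf1$ and $h_0=0$. We use flat atoms for $f$ in III and IV, flat atoms for $g$ in I, II and VI, and point atoms otherwise. In IV–VI,
$$\Gamma=\bigcup_{i\in[H]}\big(\tfrac NHi+[R']\big)\times\big(S'i+[S']\big),\qquad h_k=-S'i\ \text{ on the $i$-th piece}.$$
Here $R'=R$ or $1$ according as $f$ uses point or flat atoms, and likewise $S'=S$ or $1$ for $g$.

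| Region | Choices | $\lVert f\rVert_{p,q}^{1/d}\lesssim$ | $\lVert g\rVert_{p',q'}^{1/d}\lesssim$ |
|---|---|---|---|
| I | $\Gamma=[N]\times\{0\}$, $h_k=\lfloor Bk/N\rfloor$, $R=M$, $S=V$ | $M^{\frac12-a}N^a$ | $S^{\frac12-a}N^{1-a}B^{a-b}$ |
| II, $K=1$ | as in I, but $S=\max(1,B/N)$ | $N^a$ | $S^{\frac12-a}N^{1-a}B^{a-b}$ |
| III | $\Gamma=M[N/M]\times[U]$, $H=B\wedge\frac NM$, $h_k=\lfloor Hk/N\rfloor$, $R=W$, $S=U$ | $W^{a-\frac12}(\frac NM)^aU^b$ | $U^{\frac12}(\frac NM)^{1-a}H^{a-b}$ |
| IV | $H=L/U$, $R=W$, $S=U$ | $W^{a-\frac12}L^b$ | $U^{\frac12}H^{1-a}$ |
| V | $H=L\wedge N$, $R=M\wedge\frac NH$, $S=L/H$ | $R^{\frac12}L^b$ | $S^{\frac12}(HR)^{1-a}$ |
| VI | $H=L\wedge\frac NM$, $R=M$, $S=V$ | $M^{\frac12}H^b$ | $V^{\frac12-b}(HM)^{1-a}$ |

These choices are admissible because $V\le B\le NV$. The norms are obtained by counting the atoms over each $l$ and each $\omega$. In every row,
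$$\frac{|\Gamma|}{\|f\|_{p,q}\|g\|_{p',q'}}\gtrsim W^{d(1/2-a)_+}\mathcal C(N,K).\tag{3.9}$$
Taking $K\sim N^\tau$ and $N\to\infty$ in (3.8) gives $s_1+s\tau\ge dE(\tau)$. In region II this covers only $\tau=0$. But there $E\le E(0)$, so it remains to show that $s\ge0$. This follows by taking $N=1$, a one-point $\Gamma$, and a flat atom with $R=W$.

**Replicated configurations.** Let $P,P^*$ be powers of two with $2P\le P^*\le V$ and $P^*V\le K$. Put $z_j=(V+1)j+P\mathbf1$ for $j\in[P]$. The point $P^*i+z_j$ is congruent to $j+P\mathbf1$ modulo $P^*$, so it determines $P$, $j$ and $i$.

- III′. Suppose that $H=N/M$ and $P^*H\le B$. In III take $\Gamma=M[H]\times[PV]$ and $h_{Mi}=P^*i$. Place the atoms of $g(Mi,\cdot)$ at the points $P^*i+z_j$.
- VI′. Suppose that $P^*H\le L$. In VI replace the point $l=i$ by the set $\{P^*i+z_j:j\in[P]\}$, and take $h_k=-P^*i$. Then $g$ is supported in $\omega\in l_0+h_0+[2PV]$.

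In both cases $|\Gamma|$, $\|f\|$ and $\|g\|$ are multiplied by $P^d$, $P^{db}$ and $P^{d(1-b)}$ respectively. So (3.9) persists.

**Several blocks.** Take $n$ configurations whose slopes $\log K/\log N$ lie in $Z$, up to rounding $K$. Normalize their sequences $f_\iota,g_\iota$ to have norm one. By (3.8) and (3.9),
$$n\lesssim\Big\|\sum f_\iota\Big\|_{p,q}\Big\|\sum g_\iota\Big\|_{p',q'}.\tag{3.10}$$
Call the $f_\iota$ *separated* if they occupy disjoint sets of $l$. Their sum then has norm $n^b$. Call them *stacked* if their supports are disjoint and $\|f_\iota(\cdot,l)\|_p\lesssim|\Omega|^{-b}1_\Omega(l)$ for a common set $\Omega$. Their sum then has norm $O(n^a)$. For the $g_\iota$ the corresponding norms are $n^{1-b}$ and $O(n^{1-a})$.

Thus (3.10) fails for large $n$ in two situations:

- $q<p$, the $f_\iota$ are stacked and the $g_\iota$ are separated;
- $p<q$, the $f_\iota$ are separated and the $g_\iota$ are stacked.

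For (X1)–(X3) take $N_\iota=2^{C\iota}N_0$, $1\le\iota\le n$, with $C$ a large fixed integer and $N_0$ large in terms of $n$. The $B_\iota$ are then distinct, and so are the $V_\iota$ if $t>0$. In III′ and VI′ take $P=V_n/V_\iota$ and $P^*=2V_n/V_1$. These stay bounded as $N_0\to\infty$, and $PV=V_n$ is the same for all $\iota$.

**Exclusion of (X1).** Use I, II or III with $K=1$ and $h_0=2B_\iota\mathbf1$. The $f_\iota$ are stacked over $l_0$. The $g_\iota$ lie over the disjoint sets $l_0+2B_\iota\mathbf1+[2B_\iota]$.

**Exclusion of (X2).** We may assume that $0\notin Z$. The table for $E$ then forces region III and $t>0$. Pick an interior point $\tau\ne t$ of $Z$ with $0<1-t_2\tau<\beta$, and use a common $K\sim N_0^\tau$.

If $\tau<t$, then $U=K$ for all $\iota$, and we use III with $h_0=2B_\iota\mathbf1$. If $\tau>t$, we use III′, whose conditions hold for large $N_0$. In both cases $W\le N_\iota$, so the $f_\iota$ have disjoint supports. They are stacked, and the $g_\iota$ are separated.

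**Exclusion of (X3).** There is $\tau\in Z\cap\Sigma$ which either is at most $\beta$, or exceeds $\beta$ and is interior to $Z$. If $t>0$ and $q<2$, use VI′. Its conditions hold for large $N_0$ because $\tau>t$ and $(1-t_2\tau)_+<\beta\wedge\tau$. Otherwise use IV, V or VI, where now $g$ lies over the single frequency $l_0+h_0$.

- If $\tau\le\beta$, take distinct $K_\iota\sim N_\iota^\tau$ and $h_0=-l_0$.
- If $\tau>\beta$, take a common $K\sim N_0^\tau$. For VI′ keep the default $l_0,h_0$. Otherwise take $l_0=(4K+B_\iota)\mathbf1$ and $h_0=-B_\iota\mathbf1$.

In each case the $f_\iota$ are separated. Since $l_0+h_0$ does not depend on $\iota$, the $g_\iota$ are stacked.

**Exclusion of (X4) for $p<q<2$.** Take $K_\iota=2^\iota$ and one large $N$. Use VI, but move its cubes of side $M$ inside $k_0+[N]$ so that they are disjoint for all $\iota$ and $i$. On the cube paired with $l$, set $h_k=-l$ in absolute coordinates. This is $O(V)$ for large $N$, so one function $\mu$ with $h_0=0$ and $\gamma=0$ serves all $\iota$. The $f_\iota$ are separated, and the $g_\iota$ are stacked over $[V]$.

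**The remaining cases.** We need one phase that spreads $\ell^2$ mass over $n$ scales, in the spirit of the Orlicz–Paley–Sidon theorem. For large distinct powers of two $N_1,\dots,N_n$, consider the seminorm
$$\mathcal N(u)=\sum_\iota N_\iota^{-d/2}\sum_{k\in4N_\iota\mathbf1+[N_\iota]}|\hat u(-k)| .$$
We claim that some real $\vartheta\in C_c^\infty(B(0,\frac14))$ satisfies $\mathcal N(\phi e(\vartheta))\gtrsim n^{1/2}$.

Choose disjoint balls $B(x_\iota,\rho)\subset B(0,\frac18)$ with $\rho\sim n^{-1/d}$. Put
$$u_\iota(x_\iota+\rho x)=\phi(x)e\big(C_0\rho N_\iota|x|^2-4\rho N_\iota\mathbf1\cdot x\big).$$
The bound for $\kappa_{\rho N_\iota}$ gives $|\hat u_\iota(-k)|\gtrsim(\rho/N_\iota)^{d/2}$ on the $\iota$-th cube. So for some signs, $u=\sum\pm u_\iota$ satisfies $\mathcal N(u)\gtrsim n^{1/2}$ and $|u|\le1$. The real and imaginary parts of $u$ both have the form $2\phi\sin(2\pi\vartheta)$. Hence $u$ is a sum of four unimodular multiples of functions $\phi e(\vartheta)$, which proves the claim.

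Now consider (X5). If $p<q$ and $\beta>0$, it implies (X3). Otherwise $q\le p<2$ or $\beta=0$. In both cases $s_2=0$ and $N^{s_1}\sim\big((VN)^{a-1/2}B^{b-a}\big)^d$.

Use the sets $\Gamma$ and the sequences $g$ of row I at the scales $N_\iota$, with a common $l_0$. They satisfy $N^{-s_1}/\|g\|\gtrsim N^{-d/2}$. Take $f=\delta_{(0,l_0)}$ and $\nu(l_0+\xi)=\vartheta(\xi)$. Since $t_2>0$, we may choose $K$ so large that $\|\vartheta\|_{C^n}\le W$. The glued phase then remains admissible. Inequality (3.8), with $\widehat{\phi e(\vartheta)}$ in place of $\kappa_R$, gives
$$n^{1/2}\lesssim\Big\|\sum g_\iota\Big\|_{p',q'}\lesssim n^{1-a}.$$
The last bound holds because the normalized $g_\iota$ have disjoint supports and either $p'\le q'$ or they are stacked. This contradicts $p<2$.

Finally consider (X4) with $p=q>2$, so that $s_1=0$ and $s_2=d(\frac12-a)(1+t_2)$. Apply the claim with scales $K_\iota$. Take $\mu(k_0+x)=\vartheta(x)$, with $N$ so large that $\|\vartheta\|_{C^n}\le V$, and take $g=\delta_{(k_0,0)}$. On $\{k_0\}\times(4K_\iota\mathbf1+[K_\iota])$ use flat atoms for $f$, with $R=W$. Then $K^{-s_2}/\|f\|\sim K^{-d/2}$. So (3.8) gives $n^{1/2}\lesssim n^b$, which contradicts $q>2$. ∎

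## 4. Boundedness on $M^{p,q}$ for non-separated phases

### 4.1. Proof of Theorem 1.2: sufficiency

The representation (2.10) does not use separation. Neither does (2.7) when the sum has a single term. The analogue of that estimate for $v_{k,l}$ gives
$$\sup_k|c_f(k,l)|\lesssim W_l^{d(1/2-a)_+}\|f_{\cdot,l}\|_p .$$
Fix $l$. As in Step 1 of Proposition 2.3, the vectors $\hat u_{k,l}(\cdot/2)$ form a rapidly convergent sum of band operators $A$ with the single column $l$. The proof of Lemma 3.1 applies to these with $L=U=M=1$. For $c$ supported in $\langle k\rangle\sim N$ it gives, uniformly in $l$,
$$\|Ac\|_{p,q}\lesssim N^{dE(0)}\|c\|_p\lesssim N^{d(a+E(0))}\|c\|_\infty .$$
If $s_1>d(a+E(0))$, summing in $N$ gives $\|A(\langle k\rangle^{-s_1}c)\|_{p,q}\lesssim\|c\|_\infty$.

If $a+E(0)=0$, then $p=\infty$, and either $q=\infty$ or $\beta=0$. The same bound then holds with $s_1=0$: the entries of $A$ are at most one, and for $\beta=0$ only $O(\Lambda^d)$ values of $\omega$ occur.

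By the triangle inequality in $l$, the norm of (2.10) is $O(\sum_l\langle l\rangle^{-s}\|f_{\cdot,l}\|_p)$. The condition on $s$ says exactly that $\langle l\rangle^{-s}\in\ell^{q'}$. So this sum is $O(\|f\|_{M^{p,q}})$. ∎

### 4.2. Proof of Theorem 1.2: necessity

In Subsection 3.3 take $\Phi=\mu(x)+\nu(\xi)$ and drop the last exponential from $\sigma$. Then (3.8) holds with the kernels $\kappa_R(y)$ and $\kappa_S(\omega-h_k)$.

First use a single $k$ and, for each $l$, a multiple of one flat atom. Take $R=W_l$ if $p\ge2$ and $R=1$ otherwise. This gives $\sum_l\langle l\rangle^{-s}|\gamma_l|\lesssim\|\gamma\|_q$ for all finitely supported $\gamma$, which is the condition on $s$.

Next take $K=1$, let $f$ be a single point mass, and let $\Gamma=[N]\times\{0\}$. We choose $g$ with $N^d/\|g\|_{p',q'}\gtrsim N^{d(a+E(0))}$ as follows.

- If $q<p$ and $\beta>0$, take $g$ from I, II or III. As for (X1), any $n$ of these with distinct $B$ can be separated. Their normalized sum has norm $n^{1-b}=o(n)$.
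- Otherwise $E(0)=(b-\frac12)_+t$. Take $h_k=0$ and flat atoms, with $S=V$ if $E(0)>0$ and $S=1$ if $E(0)=0$. In the first case $p\le q<2$, and disjointness of supports bounds the normalized sum by $n^{1-b}$. In the second case the sequences are stacked, which gives $n^{1-a}$.

A single scale yields $s_1\ge d(a+E(0))$. If equality holds, then $n$ scales contribute $\gtrsim n$ to (3.8). The bounds above make this impossible unless $a=E(0)=0$. ∎

## 5. The role of condition (1.1)

**Proposition 5.1.** Let $d\ge3$ and $t_1>2(1-\alpha)$, so that $t=\beta=1-\alpha$. For $p=q=1$ there are $s_1,s_2$ which satisfy statement (2) of Theorem 1.1 but not statement (1).

*Proof.* Statement (2) holds if $s_1>d\beta/2$ and $s_2$ is large. For large dyadic $N$ take $B=C_1N^\beta$ with $C_1$ large, and a power of two $\rho\sim N^\epsilon$. Choose tensor products of Rudin–Shapiro signs [14], so that
$$\Pi(x)=\rho^{-d/2}\operatorname{Re}\sum_{j\in\{1,\dots,\rho\}^d}\pm e(Bj\cdot x)$$
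is uniformly bounded. By periodicity, $\int\phi^2\Pi^2\gtrsim1$.

Put $\mu_N(k_0+x)=\tilde\phi(x)(B|x|^2+\Pi(x)/\rho)$. Bernstein's inequality gives $|\nabla\mu_N|\lesssim B$. For small $\epsilon$ we also have
$$\|\partial^2\mu_N\|_{\mathcal FL^1}\lesssim B^2\rho^{1+d/2}\lesssim N^{t_1-\epsilon}.$$
Since $\mathcal FL^1\subset M^{\infty,1}$, the phase $\Phi=x\cdot\xi+\sum_N\mu_N(x)$ is admissible.

Take $\sigma=\langle x\rangle^{-s_1}\langle\xi\rangle^{-s_2}$ and $f=\langle D_x\rangle^{s_2}\phi(\cdot-k_0)$. Boundedness on $M^1$ would imply
$$\|\phi\,e(\mu_N(k_0+\cdot))\|_{\mathcal FL^1}\lesssim N^{s_1}.$$
The Fourier transform of $\phi\,e(-B|x|^2)$ is $O(B^{-d/2}\langle\zeta/B\rangle^{-d-1})$. Hence that of $\phi\,\Pi\,e(-B|x|^2)$ is $O((B\rho)^{-d/2})$. The integral of the latter function against $\phi\,e(\mu_N(k_0+\cdot))$ has imaginary part
$$\int\phi^2\,\Pi\sin(2\pi\Pi/\rho)\gtrsim1/\rho .$$
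Therefore $N^{s_1}\gtrsim B^{d/2}\rho^{d/2-1}$. So statement (1) forces $s_1\ge d\beta/2+\epsilon(d/2-1)$. ∎

**Remark 5.2.** Condition (1.1) was used only to make $\theta^\sharp_{k,l}$ dominated. Suppose we require $\langle x\rangle^{-t_1}\partial_x^\gamma\Phi\in M^{\infty,1}$ for $2\le|\gamma|\le n$. Then $\langle\zeta\rangle^{-2}$ in (2.6) improves to $\langle\zeta\rangle^{-n}$, and both theorems hold, with the same proofs, for $t_1\le n(1-\alpha)$. If this regularity is required for every $n$, they hold for all $\alpha<1$ and all $t_1,t_2\ge0$.
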